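# A short proof of the Berger–Taillefer theorem on PBW deformations of Calabi–Yau algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Taillefer proved that adding lower-order terms to the potential of a graded 3-Calabi–Yau algebra gives a PBW deformation which is again Calabi–Yau. They also characterised the PBW deformations that arise in this way. We prove their full theorem from the definitions. One short induction on path length replaces both the Koszul PBW theorem used in the original proof and the dg algebras used in later proofs.

## 1. The theorem and earlier proofs

Let $k$ be any field, $Q$ a finite quiver, and $T=kQ=\bigoplus_n T_n$ its path algebra, graded by length. Put
$$S=T_0,\qquad V=T_1,\qquad F_n=T_0\oplus\dots\oplus T_n,$$
with $T_n=F_n=0$ for $n<0$. The letters $e,f$ denote vertices and $a,b$ denote arrows. Paths are written from left to right, so $a=s(a)\,a\,t(a)$. Unadorned tensor products are over $k$.

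A *potential* $W$ is a linear combination of cycles, taken up to rotation. For a cycle $c$ put $\partial_ac=\sum_{c=uav}vu\in t(a)Ts(a)$, and define
$$A(Q,W)=T/(\partial_aW: a\in Q_1).$$
For a cycle $c$ of length $j\ge1$,
$$\sum_a a\,\partial_ac\;=\;(\text{the sum of the } j \text{ rotations of } c)\;=\;\sum_a(\partial_ac)\,a. \tag{1}$$

As in [BT], an algebra $B$ is *3-Calabi–Yau* if it has a finite resolution by finitely generated projective bimodules, and the bimodule $\operatorname{Ext}^i_{B^e}(B,B\otimes B)$ is isomorphic to $B$ for $i=3$ and is zero otherwise.

Fix a homogeneous potential $W_{N+1}$ of degree $N+1\ge2$, and write
$$r_a=\partial_aW_{N+1},\qquad J=(r_a:a\in Q_1),\qquad A=T/J.$$
Let $P\subset F_N$ be an $S$-sub-bimodule whose projection to $T_N$ is the span of the $r_a$, and let $I=(P)$. The filtered algebra $B=T/I$ is a *PBW deformation* of $A$ if the natural surjection $A\to\operatorname{gr}B$ is bijective. Equivalently, for all $n$, the degree $n$ part of every element of $I\cap F_n$ lies in $J$. In that case
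$$I\cap F_{N-1}=0. \tag{2}$$
Hence there is a unique $p_a\in P$ with degree $N$ part $r_a$. The $p_a$ span $P$, and by uniqueness $p_a\in t(a)Ts(a)$. Let $q_a$ be the degree $N-1$ part of $p_a$. The following condition is written in [BT] one vertex at a time:
$$\sum_a(aq_a-q_aa)=0. \tag{PBW2$'$}$$
We say that $B$ *derives from a potential* if $B=A(Q,W_{N+1}+W')$, as a quotient of $T$, for some potential $W'$ of degree at most $N$.

**Theorem** (Berger–Taillefer [BT, Theorem 1.1]). *Suppose that $A$ is 3-Calabi–Yau.*

*(i) For every potential $W'$ of degree at most $N$, the algebra $A(Q,W_{N+1}+W')$ is a PBW deformation of $A$ and is 3-Calabi–Yau.*

*(ii) If $\operatorname{char}k$ does not divide $N!$, then a PBW deformation of $A$ derives from a potential if and only if it satisfies* (PBW2′).

### Earlier proofs

I know of two routes to (i). Each quotes a substantial theorem for the PBW property.

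1. Berger and Taillefer use Bocklandt's results [Bo] to see that $A$ is $N$-Koszul. They determine the overlap space of the relations, prove that the $r_a$ are independent, and check the four conditions of the Berger–Ginzburg PBW theorem [BG]. The extensions in [Ka] and [HVZ] also rest on Koszul theory. For one vertex, [BG] can be replaced by the general criterion of Cassidy and Shelton [CS], which is proved by homological algebra over a central extension of $A$.

2. Ginzburg [Gi, §5] and Etingof–Ginzburg [EG, Proposition 7.3.1] work over $\mathbb C$ with the dg algebra of the potential; see also [Sc, Theorem 5.5.1]. Ginzburg's spectral sequence argument is the shortest earlier deduction that I know. It depends on his theorem that the Calabi–Yau property is equivalent to acyclicity of this dg algebra [Gi, §5.3].

Part (ii) is proved in [BT] from the Berger–Ginzburg conditions and two lemmas on periodic words.

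### What is new

The new step is the direct proof of the PBW property in §3. It uses no Koszul property, general PBW criterion, central extension, dg algebra or spectral sequence. It does not require us to show that the relations are independent. Part (ii) is then a few lines from (1) and (2).

The whole proof occupies §§2–5. It works over any field and for any finite quiver, and assumes only the basic properties of projective resolutions and Ext.

The supporting ideas are known, and are reproved here in full. The criterion in Lemma 1 is due to Bocklandt [Bo] and Ginzburg [Gi], and the symmetry of the Hessian to Van den Bergh [VdB]. The filtration argument of §4 is that of [BT]. Equality (4) below is the usual Jacobi condition (see [CS]), and sorting an ideal by last letters goes back to Golod and Shafarevich [GS]. The integration in §5 is the Poincaré lemma for cyclic gradients (see [Vo]).

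## 2. The self-dual complex

In this section $W$ is any potential and $B=A(Q,W)=T/I$. Define finitely generated projective bimodules
$$C_0=\bigoplus_e Be\otimes eB,\qquad C_1=\bigoplus_a Bs(a)\otimes t(a)B,$$
with generators $[e]=e\otimes e$ and $[a]=s(a)\otimes t(a)$.

Write $M^\vee=\operatorname{Hom}_{B^e}(M,B\otimes B)$, a bimodule through the inner action on $B\otimes B$. If $M=Be\otimes fB$ has generator $g=e\otimes f$, then $M^\vee\cong Bf\otimes eB$. Its generator $g^*$ is the inclusion, and $yg^*x$ is the map $g\mapsto x\otimes y$ for $x\in eB$, $y\in Bf$. Thus maps are dualised by the following rule:
$$\text{a term } xg'y \text{ in } \phi(g)\quad\text{gives a term } yg^*x \text{ in } \phi^\vee(g'^*).$$
We identify $M^{\vee\vee}$ with $M$ by $g^{**}=g$.

Let $\Delta:T\to C_1$ be the derivation with $\Delta(e)=0$ and $\Delta(a)=[a]$. Consider the sequence
$$C(W):\qquad 0\to C_0^\vee\xrightarrow{\,d^\vee\,}C_1^\vee\xrightarrow{\,h\,}C_1\xrightarrow{\,d\,}C_0\xrightarrow{\,\mu\,}B\to0,$$
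where $\mu$ is multiplication and
$$d[a]=a[t(a)]-[s(a)]a,\qquad h[a]^*=\Delta(\partial_aW).$$
By the rule above,
$$d^\vee[e]^*=\sum_{t(a)=e}[a]^*a-\sum_{s(a)=e}a[a]^*.$$

**Lemma 1.** *The sequence $C(W)$ is a complex. It is exact if and only if $B$ is 3-Calabi–Yau.*

*Proof.* The terms of $h$ are indexed by ordered pairs of distinct positions in the cycles of $W$. If the cycle, read from the first position, is $axby$, with $b$ in the second position, then the pair contributes $x[b]y$ to $h[a]^*$. The reversed pair contributes $y[a]x$ to $h[b]^*$. Hence $h^\vee=h$.

Put $\mathbf 1=\sum_e[e]$. Then $d\Delta(x)=x\mathbf 1-\mathbf 1x$, since both sides are derivations that agree on vertices and arrows. So $dh=0$, and dually $hd^\vee=0$. Clearly $\mu d=0$.

Next, $C(W)$ is always exact at $C_1$, $C_0$ and $B$. Indeed $\Delta(I)\subset\operatorname{im}h$ by the Leibniz rule, so $\sigma(x\otimes y)=\Delta(x)y$ defines a linear map $\sigma:C_0\to C_1/\operatorname{im}h$. It satisfies
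$$\sigma d(x[a]y)=\Delta(xa)y-\Delta(x)ay=x[a]y,\qquad d\sigma(z)=z-\mathbf 1\mu(z).$$
These identities give $\ker d=\operatorname{im}h$ and $\ker\mu=\operatorname{im}d$, and $\mu$ is onto.

So $C_1^\vee\to C_1\to C_0$ begins a projective resolution of $B$. Dualising it and using $h^\vee=h$, we get
$$\operatorname{Ext}^0_{B^e}(B,B\otimes B)=\ker d^\vee,\qquad \operatorname{Ext}^1_{B^e}(B,B\otimes B)=\ker h/\operatorname{im}d^\vee.$$
If $B$ is 3-Calabi–Yau, both vanish, and $C(W)$ is exact. Conversely, if $C(W)$ is exact, it is a resolution of length 3 that equals its own dual. Then $\operatorname{Ext}^3\cong\operatorname{coker}d\cong B$ and the other Ext groups vanish. ∎

## 3. The PBW property

Assume that $A$ is 3-Calabi–Yau. We use this hypothesis through one consequence.

**Lemma 2.** *If elements $u_a\in T_m\,t(a)$ satisfy $\sum_au_ar_a\in JV$, then there is $u\in T_{m-1}$ such that $u_a-ua\in J$ for all $a$.*

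*Proof.* Write $r_a=\sum_br_{ab}\,b$ with $r_{ab}\in t(a)Ts(b)$. The hypothesis says that $\sum_au_ar_{ab}=0$ in $A$ for every $b$.

By Lemma 1, $C(W_{N+1})$ is a bounded exact complex of projective right $A$-modules. It therefore splits, and stays exact under $-\otimes_AS$, where $S=A/A_{>0}$. This functor turns $d^\vee$ and $h$ into
$$A\longrightarrow\bigoplus_aA\,t(a)\longrightarrow\bigoplus_bA\,s(b),\qquad u\mapsto(-ua)_a,\qquad (u_a)_a\mapsto\Big(\sum_au_ar_{ab}\Big)_b.$$
Exactness in the middle, in degree $m$, is the assertion. ∎

Now let $W=W_{N+1}+W'$ with $\deg W'\le N$. Put $p_a=\partial_aW$, $I=(p_a:a\in Q_1)$ and $B=T/I$. By (1),
$$\sum_aap_a=\sum_ap_aa. \tag{3}$$
Let $I_n$ be the span of the products $up_av$, where $u,v$ are paths whose lengths satisfy $|u|+N+|v|\le n$. Then
$$I=\bigcup_n I_n,\qquad I_n\subset F_n,\qquad I_nF_j\subset I_{n+j},$$
and the projection of $I_n$ to $T_n$ is exactly $J_n=J\cap T_n$.

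**Proposition 3.** *For all $n$,*
$$I_n\cap F_{n-1}=I_{n-1}. \tag{4}$$

*Proof.* We use induction on $n$. For $n<N$ both sides are zero, and the inclusion $\supset$ always holds. Let $x\in I_n\cap F_{n-1}$, and write $\equiv$ for congruence modulo $I_{n-1}$.

Separating the products $up_av$ with $|v|=0$ from the others gives
$$x\equiv\sum_au_ap_a+y,\qquad u_a\in T_{n-N}\,t(a),\quad y\in I_{n-1}V.$$
The degree $n$ part of $x$ is zero, so $\sum_au_ar_a\in JV$. By Lemma 2 there is $u\in T_{n-N-1}$ with $u_a-ua\in J_{n-N}$ for all $a$.

Choose $i_a\in I_{n-N}$ with degree $n-N$ part $u_a-ua$. Then $u_a-ua-i_a\in F_{n-N-1}$ and $p_a-r_a\in F_{N-1}$. Using these two facts and (3), we obtain
$$\sum_au_ap_a\;\equiv\;u\sum_aap_a+\sum_ai_ap_a\;\equiv\;\sum_a(up_a)\,a+\sum_ai_ar_a.$$
The right side lies in $I_{n-1}V$, because $up_a\in I_{n-1}$ and $r_a\in T_{N-1}V$.

Hence $x\equiv\sum_by_b\,b$ for some $y_b\in I_{n-1}\,s(b)$. This sum lies in $F_{n-1}$. Paths with different last arrows cannot cancel, so each $y_b$ lies in $F_{n-2}$. By induction $y_b\in I_{n-2}$, and therefore $x\equiv0$. ∎

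An element of $I\cap F_n$ lies in some $I_m$, and hence in $I_n$ by repeated use of (4). Its degree $n$ part therefore lies in $J$. So **$B$ is a PBW deformation of $A$.**

## 4. The Calabi–Yau property

Keep $W$ and $B$ as in §3. Filter $C(W)$ using the filtration of $B$, placing the generators
$$[e],\quad[a],\quad[a]^*,\quad[e]^*\qquad\text{in degrees}\qquad 0,\quad1,\quad N,\quad N+1.$$
The differentials preserve the filtration, and the terms coming from $W'$ lower it. Since $\operatorname{gr}B=A$, the associated graded complex is $C(W_{N+1})$, which is exact by Lemma 1.

So every cycle of filtration degree $n$ in $C(W)$ is a boundary plus a cycle of filtration degree at most $n-1$. The filtration is zero in negative degrees, so $C(W)$ is exact by induction on $n$. By Lemma 1, **$B$ is 3-Calabi–Yau.** This proves (i). ∎

## 5. Proof of (ii)

Let $B=T/I$ be any PBW deformation of $A$, with $p_a$ and $q_a$ as in §1. Put
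$$z=\sum_a(ap_a-p_aa)\in I\cap F_{N+1}.$$
Its degree $N+1$ part vanishes by (1), and its degree $N$ part is $\sum_a(aq_a-q_aa)$. By (2), condition (PBW2′) is therefore equivalent to $z=0$.

Suppose that $B$ derives from the potential $W=W_{N+1}+W'$. Then $\partial_aW-p_a\in I\cap F_{N-1}=0$, so $z=0$ by (1).

Conversely, suppose that $z=0$. Then
$$w:=\sum_aap_a=\sum_ap_aa$$
is a linear combination of cycles, and this equality says that $w$ is invariant under rotation. So is each homogeneous part $w_j$. Thus (1) gives $\sum_aa\,\partial_aw_j=j\,w_j$. Since $N!\ne0$ in $k$, we may put
$$W=W_{N+1}+\sum_{j=1}^N\frac{w_j}{j}.$$
As $w_{N+1}=\sum_aar_a$, we get $\sum_aa\,\partial_aW=w=\sum_aap_a$. Comparing first arrows gives $\partial_aW=p_a$ for all $a$. Hence $B=A(Q,W)$, and the Theorem is proved. ∎

## 6. What else the argument gives

These remarks are not needed for the Theorem.

**A weaker hypothesis for the PBW property.** *The PBW statement in (i) holds whenever $\operatorname{Ext}^1_A(S,A)=0$ as right modules, whether or not $A$ is Calabi–Yau. In particular it holds when $A$ is self-injective.*

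Only Lemma 2 has to be checked. By (1) we have $r_b=\sum_aa\,r_{ab}$. Since $J=VJ+\sum_br_bT$, the right module $A_{>0}$ has generators $a=a\,t(a)$ and defining relations $\sum_aa\,r_{ab}=0$. So a family $(u_a)$ as in Lemma 2 defines a homomorphism $A_{>0}\to A$ with $a\mapsto u_a$. If $\operatorname{Ext}^1_A(S,A)=0$, this homomorphism extends to $A$, and so is left multiplication by some element. Take for $u$ a lift of the degree $m-1$ part of that element.

**Part (ii) in every characteristic.** *If $\operatorname{char}k=\ell>0$, a PBW deformation derives from a potential if and only if* (PBW2′) *holds and no $\ell$-th power of a cycle occurs in $w_1,\dots,w_N$, where $w=\sum_aap_a$.*

By §5, condition (PBW2′) is necessary. When it holds, a potential exists exactly when each $w_j$ with $j\le N$ lies in the image of the map "sum of the $j$ rotations". The orbit sums of cycles form a basis of the rotation-invariant elements. If $c=\gamma^m$ with $m$ maximal, the map sends $c$ to $m$ times its orbit sum. So the image is spanned by the orbit sums with $\ell\nmid m$, as claimed. This accounts for the example with $w_3$ a multiple of $a_1^3$ in characteristic 3 at the end of [BT].
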